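\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
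\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Generalized Kuga--Satake theory for Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis lifted Yun's local systems through central torus quotients and showed that the fibres of the lifts come, one representation at a time, from Andr\'e's motivated motives. We prove that such lifts exist as tensor functors to Chow motives, over $\Q$ and with rational coefficients. In particular the motives are finite-dimensional in the sense of Kimura and O'Sullivan. We also construct lifts of this kind over cyclotomic fields, with Zariski-dense monodromy, for every simple group that has a non-trivial lifting problem; this includes all spin groups. The generic fibres satisfy the Hodge and Tate conjectures, and in rank at least two they are not of abelian type.
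\end{abstract}
\maketitle

\section{Background: Kuga--Satake lifts and algebraic cycles}

The Kuga--Satake construction lifts the orthogonal structure on the second cohomology of a K3 surface to a spin similitude group. Patrikis \cite[\S 4.3]{P1} proposed a broad generalization: subject to a condition at the infinite places, a representation of the motivic Galois group of a number field should lift through any surjection whose kernel is a central torus. The problem can be posed for any theory of motives, and it is much harder for algebraic cycles than for Andr\'e's motivated cycles. Even for K3 surfaces, the algebraicity of the Kuga--Satake correspondence was announced only recently \cite{OA}.

The first examples beyond abelian varieties were found in \cite{P2,P3}. For a split reductive group $H$, put $H_1=(H\times\Gm)/\langle(2\rho^\vee(-1),-1)\rangle$. A representation of $H_1$ has \emph{weight} $d$ if $\Gm$ acts by the $d$-th power.

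\begin{thm}[Yun \cite{Y1}; Patrikis {\cite[Theorems 1.4 and 6.1]{P3}}]\label{old}
Let $G$ be split and simply connected of type $A_1$, $D_{2n}$, $E_7$, $E_8$ or $G_2$, with dual group $G^\vee$. Each odd character $\psi$ of a certain double cover of the centre of $G$ determines an $\ell$-adic $G^\vee_1$-local system $\rho_\psi$ on $\PP^1-\{0,1,\infty\}$. If $\widetilde H\to G^\vee$ is a surjection of split reductive groups with central torus kernel, then $\rho_\psi$ lifts to $\widetilde H_1$. In every representation, the number field fibres of the lift are realizations of motivated motives. In types $A_1$, $D_{4n+2}$ and $E_7$, the base field and the coefficient field are required to contain $\sqrt{-1}$.
\end{thm}

F{\ae}rgeman \cite{Fa} has since shown that irreducible rigid local systems on curves, with quasi-unipotent local monodromy and finite abelianization, are of geometric origin for any reductive group. Neither result provides algebraic projectors for the motives, or algebraic cycles relating a lift to the motive being lifted. We construct these cycles, and show that they satisfy all the expected relations modulo \emph{rational} equivalence.

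\begin{defn}\label{family}
Let $k,L\subset\CC$ be number fields, and let $C/k$ be a smooth geometrically connected curve. A \emph{family of Chow motives with $H_1$-structure} is an $L$-linear symmetric monoidal functor
\[
\M\colon\Rep_L(H_1)\to\DM(C,L)
\]
such that, for $V$ of weight $d$, the motive $\M(V)$ is pure of weight $d$ for the Chow weight structure and its Betti realization is a local system in degree zero. Its \emph{monodromy group} is the Zariski closure of the image of $\pi_1(C(\CC))$.
\end{defn}

For a field $F\supset k$ and $t\in C(F)$, the object $\M_t(V)=t^*\M(V)[-d]$ is then a Chow motive over $F$ with cohomology in degree $d$. The functor $\M_t$ is a tensor functor for the Koszul sign rule. So $\M_t(V)$ is killed by $\Lambda^{\dim V+1}$ if $d$ is even and by $\mathrm{Sym}^{\dim V+1}$ if $d$ is odd: it is finite-dimensional \cite{Ki}.

\begin{thm}\label{main}
Let $G$ be as in Theorem \ref{old}, and let $\hG$ be the simply connected cover of $G^\vee$. There is a family $\M$ of Chow motives with $\hG_1$-structure over $\PP^1_\Q-\{0,1,\infty\}$, with coefficients in $\Q$, having the following properties.
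\begin{enumerate}
\item For each $\ell$, its realization is a $\hG_1(\Q_\ell)$-local system that lifts every $\rho_\psi$, up to conjugacy. Its monodromy group is $\hG$, except that it is $\mathrm{Spin}_{4n-1}$ in type $D_{2n}$ with $n\geq3$, and $G_2$ in type $D_4$.
\item For every $F\subset\CC$ and every $t\in F-\{0,1\}$, the direct summands of the $\M_t(V)$ modulo homological equivalence generate a semisimple Tannakian category, in which homological and numerical equivalence agree. Thus $\M_t$ defines a homomorphism from its Grothendieck motivic Galois group to $\hG_1$.
\end{enumerate}
\end{thm}

The map $\hG_1\to G^\vee_1$ factors through every $\widetilde H_1$ in Theorem \ref{old}, so that theorem follows.\footnote{In type $D_4$, the group $\mathrm{SO}_7$ in \cite[Theorem 1.3]{P3} should read $G_2$.} Our second result removes the restriction on the Dynkin type.

\begin{thm}\label{all}
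Let $H$ be any split simple simply connected group with non-trivial centre. There is a family of Chow motives with $H_1$-structure and monodromy group $H$. It is defined on the complement of three or four points in $\PP^1$ over a cyclotomic field, and has coefficients in a number field.
\end{thm}

For each central quotient $H'$ of $H$ we obtain a family with monodromy group $H'$, together with its lifts through all central torus quotients $\widetilde H\to H'$. The omitted types $G_2$, $F_4$ and $E_8$ have no non-trivial lifting problem.

\begin{cor}\label{generic}
Let $\M$ be one of the families constructed for these theorems, with monodromy group $H$, and fix $\ell$. Let $t$ be a complex point outside a suitable countable set, or a point over a number field $F\supset k$ outside a suitable thin set.
\begin{enumerate}
\item Every $\M_t(V)$ satisfies the Hodge conjecture, respectively the Tate conjecture.
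\item The homological motives $\M_t(V)$ generate a Tannakian category with group $H_1$. Every representation of this group lifts through every central torus quotient, after a finite extension of coefficients.
\item If $H$ has rank at least two and acts non-trivially on $V$, then $\M_t(V)$ is not in the category generated by abelian varieties and Artin motives.
\end{enumerate}
\end{cor}

We do not prove the lifting conjecture for arbitrary motives, and we do not determine the motivic Galois groups of the exceptional fibres.

Here is the method. We use Yun's automorphic datum, including the outer form proposed in \cite{Y1} (see also \cite{Y2}), and allow a Kummer twist at the point $1$. We pass to the adjoint group and enlarge the level group at $0$, so that a single simple automorphic object remains. The method of \cite{HNY,Y1}, combined with the motivic Satake equivalence of Richarz and Scholbach \cite{RS}, then gives a monoidal functor $\cE$ to pure motives.

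This functor is not obviously symmetric. The two symmetries differ by an endomorphism of $\cE(V)\boxtimes\cE(V')$ that depends on two points of the curve; see \cite[Appendix A]{JY} for a related issue with sheaves. The main step, in \S\ref{finite}, uses this dependence to prove finite-dimensionality. As in \cite{Ki,AK}, the Cayley--Hamilton and Nagata--Higman theorems express a homologically trivial projector in terms of traces. We move the traces to a second point of the curve and let that point tend to $1$, where they vanish. The idea of approaching finite-dimensionality through nearby cycles is Ayoub's \cite{Ay4}.

\section{Our setting}

\subsection{Groups}
From now on $G$ is any pinned split simply connected group over $\Q$ of type $A$, $D$, $E$ or $G_2$. It has rank $r$, Borel pair $(B,T)$ and Weyl group $W$. Let $\bar G\supset\bar B\supset\bar T$ be the adjoint versions, and let $\hG\supset\widehat T$ be dual to $\bar G\supset\bar T$.

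Let $n_0$ be the image of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ under the principal homomorphism $\mathrm{PGL}_2\to\bar G$. Let $\sigma_0$ be the pinned automorphism acting by $-w_0$, and put $\theta=\Ad(n_0)\sigma_0$. This involution inverts $T$ and commutes with all pinned automorphisms. It is inner exactly in the types of Theorem \ref{old}, and it is then $\bar G(\Q)$-conjugate to $\Ad\rho^\vee(-1)$.

Put $K=G^\theta$, $K'=\bar G^\theta$, $A=K\cap B=T[2]$ and $\bar A=K'\cap\bar B=\bar T[2]$. We use the following classical facts about split symmetric pairs (see \cite[Chapter VI]{Kn} and \cite{ABPTV}).
\begin{itemize}
\item The connected group $K$ acts transitively on the open set of Borel subgroups that are opposite to their $\theta$-transforms.
\item $K$ has a unique connected double cover $\widetilde K$. For every root $\alpha$, the one-dimensional torus $K_\alpha=(\mathrm{SL}_{2,\alpha})^\theta$ has connected preimage in $\widetilde K$.
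\end{itemize}
Let $\epsilon$ generate the kernel of $\widetilde K\to K$, and let $\widetilde A$ be the preimage of $A$. By uniqueness, the action of $\bar A$ on $K$ lifts to $\widetilde K$. Define
\[
K^\sharp=\widetilde K\rtimes\bar A,\qquad \Gamma=\widetilde A\rtimes\bar A,\qquad D=\Q[\widetilde A(\Qb)]/(\epsilon+1).
\]
By the first fact, $K^\sharp\to K'$ is surjective. It has finite kernel, and the preimage of $\bar A$ is $\Gamma$. The group $\widetilde A$ acts on $D$ by left multiplication, while $\bar A$ and $\mathrm{Gal}(\Qb/\Q)$ act by automorphisms. So $D$ is a $\Q$-local system of rank $2^r$ on the $\Q$-stack $B\Gamma$.

\begin{lemma}\label{D}
The map $\Q[\Gamma(\Qb)]/(\epsilon+1)\to\End(D)$ is an isomorphism.
\end{lemma}
\begin{proof}
The action of $\bar A$ on $\widetilde A$ is trivial modulo $\epsilon$, so it is given by a pairing $\bar A\times A\to\{\pm1\}$. An element $a\in\bar A$ centralizes $K_\alpha$ if $\alpha(a)=1$, and inverts it otherwise. The lifts of $\alpha^\vee(-1)\in K_\alpha$ have order four. Hence $a$ and $\alpha^\vee(-1)$ pair to $\alpha(a)$. Taking $\alpha$ simple, we see that the pairing is perfect. So $D$ is a sum of $2^r$ lines with distinct $\bar A$-characters, permuted transitively by $\widetilde A$. It is therefore absolutely irreducible, and both algebras have dimension $4^r$.
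\end{proof}

\begin{lemma}\label{cayley}
Over an algebraically closed field of characteristic zero, let $T'\subset G$ be a $\theta$-stable maximal torus that is not inverted by $\theta$. Then some cocharacter of $T'\cap K$ does not lift to $\widetilde K$.
\end{lemma}
\begin{proof}
Since $T'$ is not maximally split, it has a non-compact imaginary root $\beta$ \cite[\S VI.7]{Kn}. A sequence of Cayley transforms, beginning with $\beta$, carries $T'$ to a torus inverted by $\theta$, and that torus is $K$-conjugate to $T$. The later transforms use roots orthogonal to the transform of $\beta$. In our types orthogonal roots are strongly orthogonal, so these transforms centralize $\mathrm{SL}_{2,\beta}$. Thus $\beta^\vee$ is $K$-conjugate to an isomorphism $\Gm\to K_\alpha$.
\end{proof}

\subsection{Bundles with level structure}
\begin{defn}\label{stack}
Let $\cB$ be the algebraic stack over $\Q$ that classifies:
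\begin{itemize}
\item a $\bar G$-bundle $\cP$ on $\PP^1$ with an involution $\iota$ covering $z\mapsto-z$, such that $\iota(pg)=\iota(p)\theta(g)$ and $\iota$ has fixed points in the geometric fibres over $0$ and $\infty$;
\item a lift to $K^\sharp$ of the $K'$-torsor $\cP_0^\iota$;
\item a reduction of $\cP_1$ to $\bar B$.
\end{itemize}
\end{defn}
The last datum gives a $\bar T$-torsor $\cT$ on $\cB$. The central element $\epsilon\in K^\sharp$ acts on every object. For a simple affine reflection $s$, let $\cB\to\cB_s$ be the $\PP^1$-fibration obtained by enlarging the Iwahori level at $1$ to the minimal parahoric of $s$. The next result is a variant of the geometry behind \cite[Theorem 3.2]{Y1}.

\begin{prop}\label{stab}
The trivial object $u$ defines an open substack $B\Gamma\subset\cB$. Every other geometric point $b$ of $\cB$, and every geometric point $b$ of $\cB_s$, admits a homomorphism $\nu\colon\Gm\to\Aut(b)$ with $\nu(-1)=\epsilon$.
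\end{prop}
\begin{proof}
The locus where $\cP$ is trivial is open and equal to $[K^\sharp\backslash(G/B)]$. This gives the first claim.

Now let $b$ be any geometric point of $\cB$. Its bundle has a Borel reduction at $1$ and, by $\iota$, one at $-1$. By the Birkhoff decomposition, a bundle with two Borel reductions is induced from $\bar T$. So a maximal torus of its automorphism group maps isomorphically to a maximal torus in each fibre. The involution $\iota$ normalizes one such torus $T'$. Using a fixed point in $\cP_0$, regard $T'$ as a $\theta$-stable maximal torus of $\bar G$.

If $\theta$ does not invert $T'$, Lemma \ref{cayley} gives an $\iota$-fixed cocharacter of $T'$ that lifts to $K$ but not to $\widetilde K$. Its square lifts to the required $\nu$. If $\theta$ inverts $T'$, then $\iota$ exchanges the mutually dual root line bundles in $\mathrm{ad}(\cP)$, so these have degree zero. Then $\cP$ is trivial. The Borel subgroup at $1$ contains $T'$, so it is opposite to its $\theta$-transform, and $b\cong u$.

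Finally, the fibre $\PP^1$ over a point $b$ of $\cB_s$ cannot map into $B\Gamma$. Otherwise the affine group $\Aut(b)$ would act transitively on $\PP^1$ with finite stabilizers. So some point of the fibre supplies $\nu$.
\end{proof}

If $\theta$ is outer, put $C=\PP^1-\{0,\pm1,\infty\}$, with coordinate $z$. If $\theta$ is inner, put $C=\PP^1-\{0,1,\infty\}$, with coordinate $z^2$; in this case $p\mapsto\iota(p)n_0$ is a descent datum away from $0$ and $\infty$. In both cases $C^+=C\cup\{1\}$ is open in $\mathbb A^1$. An object of $\cB$ gives a $\bar G$-bundle on $C^+$, and it can be modified at any $x\in C^+$; in the outer case the modification at $-x$ is forced. We fix a trivialization of $u$ on $C^+$. Let $C^{[2]}$ be $C\times C$, with the locus $x=-y$ removed in the outer case.

\subsection{Motives}
We write $\DM(S)$ for \'etale motives with coefficients in $L$, and $\one$ for the unit. We use the following results.

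(M1) These categories have six operations, which commute with the Betti, $\ell$-adic and Hodge realizations on constructible objects \cite{Ay1,Ay2,Ay3,Tu}. They extend to algebraic stacks \cite[Appendix A]{Kh}. Pullbacks to geometric points are jointly conservative \cite{Ay3}.

(M2) Constructible motives have a Chow weight structure \cite{Bo}. The functors $f^*$ and $f_!$ preserve upper bounds on weights, and such bounds add under $\otimes$. The functors $f_*$ and $f^!$ preserve lower bounds, and duality reverses weights. If $P$ has weights $\leq d$ and $Q$ has weights $\geq d$, then $\Hom(P,Q[1])=0$. Over a field, the objects of weight zero are the Chow motives.

(M3) Write $j\colon C\to C^+$ and $i\colon\{1\}\to C^+$ for the inclusions and their base changes. The nearby cycles functor has the form $\Psi=i^*j_*(-\otimes\mathcal R)$, for an ind-dualizable motive $\mathcal R$ on $C$. It is monoidal on constructible motives over $C$. Its unipotent part $\Upsilon$ is a direct summand, and $i^*j_*$ is the fibre of a map $\Upsilon\to\Upsilon(-1)$ \cite[\S\S3.5--3.6]{Ay1}.

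(M4) Call an object of $\DM(\Qb)$ \emph{of abelian type} if it lies in the thick rigid tensor subcategory generated by curves. Such an object is zero if its realization is zero \cite{Wi}.

\section{The eigenmotives}

\subsection{Odd motives}
Let $\chi\in\widehat T(\CC)$ have odd order $N$, and suppose that $k$ and $L$ contain $\mu_N$. Using $e^{2\pi i/N}$, regard $\chi$ as a character of $\bar T[N]$. On a stack with a $\bar T$-torsor, a \emph{$\chi$-twisted motive} is a motive on the gerbe of $N$-th roots of the torsor on which $\bar T[N]$ acts by $\chi$. Since $\Gamma$ is a $2$-group, the gerbe of $\cT$ is canonically trivial over $B\Gamma$. Let $\cA_\chi$ be the $\chi$-twisted extension by zero of $D$ to $\cB_k$. A motive is \emph{odd} if $\epsilon$ acts on it by $-1$.

\begin{lemma}\label{torsion}
Over an algebraically closed field, roots of unity act trivially on every motive on $B\Gm$.
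\end{lemma}
\begin{proof}
Let $M$ be the underlying motive, and let $p$ be the structure map of $\Gm$. The action is a morphism $M\to p_*p^*M=M\oplus M(-1)[-1]$. Evaluation at a point $h$ is given by $(1,\{h\})$, and the symbol $\{h\}$ vanishes rationally when $h$ is torsion.
\end{proof}

\begin{prop}\label{clean}
For every $k$-scheme $S$ of finite type, $M\mapsto\cA_\chi\boxtimes M$ is an equivalence from $\DM(S)$ to the odd $\chi$-twisted motives on $\cB\times S$. Its inverse is $(D^\vee\otimes u^*(-))^\Gamma$. There are no non-zero odd motives on $\cB_s$.
\end{prop}
\begin{proof}
If $\nu$ is as in Proposition \ref{stab}, then $\nu^N$ lifts to the root gerbe and still sends $-1$ to $\epsilon$. By Lemma \ref{torsion} and (M1), odd motives vanish on $\cB_s$ and outside $B\Gamma\times S$. Now apply localization, \'etale descent and Lemma \ref{D}.
\end{proof}

\subsection{Hecke operators}
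Let $\cG$ be the group scheme over $\mathbb A^1$ that is $\bar G$ away from $1$ and Iwahori at $1$. Its Beilinson--Drinfeld Grassmannian $\Gr_\cG$ has fibre the affine Grassmannian $\Gr$ away from $1$, and the affine flag variety $\Fl$ at $1$. Let $\Hk$ classify a point $x\in C^+$ and a modification at $x$ between two objects of $\cB$. It has source and target maps $\overleftarrow h,\overrightarrow h\colon\Hk\to\cB\times C^+$. Let $\Hk^{\mathrm{loc}}$ be the analogous stack for $\cG$-torsors on the formal neighbourhood of $\{x,1\}$.

A \emph{kernel} from $\chi$ to $\chi'$ over $S\to C^+$ is a motive $\cK$ on $\Hk^{\mathrm{loc}}_S$ with bounded support, twisted by $\chi^{-1}$ for the source and by $\chi'$ for the target. We use the same letter for its pullbacks. The operator
\[
\TT_\cK=\overrightarrow h_!(\overleftarrow h^*(-)\otimes\cK)
\]
is $\DM(S)$-linear and preserves oddness. By Proposition \ref{clean} there is a motive $E(\cK)\in\DM(S)$ with
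\[
\TT_\cK(\cA_\chi\boxtimes M)=\cA_{\chi'}\boxtimes(E(\cK)\otimes M).
\]
The functor $E$ is triangulated and $\DM(S)$-linear, and it commutes with base change in $S$. Convolution of kernels corresponds to composition of operators, so there are associative isomorphisms $E(\cK\star\cK')\cong E(\cK)\otimes E(\cK')$.

The fibre of $\overrightarrow h$ over $u$ is $p\colon\Gr_{\cG,S}\to S$. Write $\omega\colon\Gr_{\cG,S}\to\cB$ for the source map. Then
\begin{equation}\label{formula}
D\otimes E(\cK)=p_!(\omega^*\cA_\chi\otimes\cK).
\end{equation}
In particular, $E(\cK)$ is naturally a direct summand of $D^\vee\otimes p_!(\omega^*\cA_\chi\otimes\cK)$. The same constructions apply to modifications at two points, over $C^{[2]}$, and to constructible sheaves in place of motives.

\subsection{The Satake equivalence}
Put $d_\lambda=\dim\Gr_\lambda$. By \cite[Theorems A--D and \S4]{RS}, the intersection motive $\IC_\lambda(m)$ on $\Gr$ is pure of weight $d_\lambda-2m$. The direct sums of these motives form a symmetric monoidal category equivalent to $\Rep_L(\hG_1)$. Realization is faithful on this category and recovers the equivalence of \cite{MV}. We write $V_\lambda$ for the representation corresponding to $\IC_\lambda$.

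Over $C$, a modification identifies the two torsors $\cT$, so the twists by $\chi^{-1}$ and $\chi$ cancel. Hence each $V\in\Rep_L(\hG_1)$ gives a kernel $\cS_V$ from $\chi$ to $\chi$ over $C$. We obtain a monoidal functor
\[
\cE=\cE_\chi\colon\Rep_L(\hG_1)\to\DM(C_k),\qquad \cE(V)=E(\cS_V).
\]
Write $\VV=\VV_\chi$ for its Betti realization.

\begin{lemma}\label{pure}
If $V$ has weight $d$, then $\cE(V)$ is dualizable, and it and all its fibres are pure of weight $d$.
\end{lemma}
\begin{proof}
By monoidality, $\cE(V^\vee)$ is dual to $\cE(V)$. By \eqref{formula} and (M2), these motives have weights $\leq-d$ and $\leq d$ respectively. The same holds for their fibres.
\end{proof}

In particular, the cohomology sheaves of $\VV(V)$ are local systems, and they are semisimple by Deligne's theorem.

\begin{lemma}\label{R}
There is an endomorphism $R_{V,V'}$ of $\cE(V)\boxtimes\cE(V')$ on $C^{[2]}$ such that $\cE$ sends the symmetry $V\otimes V'\to V'\otimes V$ to $\mathrm{flip}\circ R_{V,V'}|_{\mathrm{diag}}$. If $V$ and $V'$ are irreducible, then off the diagonal $R_{V,V'}$ is, up to sign, induced by the commutation of Hecke operators at distinct points.
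\end{lemma}
\begin{proof}
This is the fusion construction; compare \cite{CHS1}. We may take $V$ and $V'$ irreducible. On the Grassmannian of $\bar G$ over $\mathbb A^2$, let $P$ and $Q$ be the convolutions of $V$ at $x$ with $V'$ at $y$, in the two orders. They are proper direct images of motives that are smooth-locally exterior products of pure motives. So they are pure of the same weight.

Off the diagonal, $P$ and $Q$ are canonically isomorphic. Let $\delta$ be the inclusion of the part over the diagonal. The obstruction to extending this isomorphism to a morphism $P\to Q$ lies in $\Hom(\delta^*P,\delta^!Q[1])$, which vanishes by (M2). After realization the extension is unique, and it restricts on the diagonal to the symmetry of \cite{MV}, up to sign. By homotopy invariance and faithfulness, this last statement also holds for the motivic extension.

Now apply $D^\vee\otimes p_!(\omega^*\cA_\chi\otimes-)$, and compose with the inclusion of $E(P)$ and the projection to $E(Q)$. Both of these motives are identified with $\cE(V)\boxtimes\cE(V')$.
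\end{proof}

\section{Degeneration at the point $1$}

In this section we work over $\Qb$. We assume either that $\chi=1$, or that $\hG$ has non-trivial centre and $\chi$ is \emph{regular}, meaning that its stabilizer in $W$ is trivial.

\begin{lemma}\label{commute}
The functor $E$ commutes with $j_*$, and hence with $i^*j_*$ and $\Psi$.
\end{lemma}
\begin{proof}
The map $\overrightarrow h$ is proper on supports and $u$ is \'etale. So it suffices to show that
\[
\overleftarrow h^*\cA_\chi\otimes j_*\cK\to j_*(\overleftarrow h^*\cA_\chi\otimes\cK)
\]
is an isomorphism. Trivializing the source bundle to high order along $\{x,1\}$ gives a smooth cover of a bounded part of $\Hk$. This cover is smooth over $\cB\times Y$, for a closed subscheme $Y\subset\Gr_\cG$ of finite type. We are reduced to the map $\cA_\chi\boxtimes j_*\cK_Y\to j_*(\cA_\chi\boxtimes\cK_Y)$. Both sides are odd, and the map is an isomorphism over $B\Gamma$ by smooth base change. Apply Proposition \ref{clean}, locally on $Y$.
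\end{proof}

The strata $\Fl_w$ over $1$ are indexed by the extended affine Weyl group. The automorphism group of the point $w$ contains $\bar T$. By Lemma \ref{torsion}, a kernel from $\chi$ to $\chi'$ therefore vanishes on $\Fl_w$ unless $\chi'=w\chi$. In that case let $\Delta_w$ be the extension by zero of the rank one twisted local system on this stratum, shifted by $[\ell(w)]$. We have $\Delta_w\star\Delta_{w'}\cong\Delta_{ww'}$ when the lengths add.

\begin{lemma}\label{delta}
Each $E(\Delta_w)$ is of abelian type. If $\ell(w)=0$, or if $\chi$ is regular, its realization is a line in degree zero. If $\chi=1$ and $\ell(w)>0$, then $E$ kills the intersection complex $\IC_w$.
\end{lemma}
\begin{proof}
For the first two claims we may assume that $\ell(w)\leq1$. In length zero, $E(\Delta_w)$ is invertible, and it is an Artin motive by \eqref{formula}. For a simple reflection $s$, formula \eqref{formula} exhibits $E(\Delta_s)[-1]$ as a summand of the compactly supported cohomology of a smooth affine curve. So $E(\Delta_s)$ is of abelian type, with realization in degrees $\geq0$. If $s\chi\neq\chi$, then $\Delta_s\star\Delta_s$ is the unit after realization; this is the rank one calculation of \cite[\S3]{LY}. Both factors therefore give lines in degree zero.

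For the last claim, $\IC_w$ is pulled back from a minimal partial affine flag variety. By the projection formula, the right side of \eqref{formula} then depends only on the direct image of $\cA_1$ on some $\cB_s$. This direct image is zero by Proposition \ref{clean}.
\end{proof}

Let $\gamma_1\in\pi_1(C(\CC))$ be a loop around $1$.

\begin{prop}\label{unip}
Let $\chi=1$, and let $V$ and $V'$ be irreducible. Then $\VV(V)$ is a local system in degree zero, on which $\gamma_1$ has the Jordan type of a regular unipotent element acting on $V$. The realization of $R_{V,V'}$ is a scalar.
\end{prop}
\begin{proof}
The first part follows \cite[\S4.3]{HNY}. By Gaitsgory \cite{Ga}, the sheaf $Z=\Psi\cS_V$ is perverse and has unipotent monodromy. By Gabber's theorem, the graded pieces of its monodromy filtration are semisimple. It is supported on one component of $\Fl$, which contains a unique element $w_1$ of length zero.

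By Lemma \ref{delta}, $E$ is an exact functor from perverse kernels on this component to vector spaces, and it kills every simple object except $\IC_{w_1}$. So $\Psi\VV(V)=E(Z)$ lies in degree zero. For $V=V_\lambda$, the multiplicity of $\IC_{w_1}$ in $\mathrm{gr}_aZ$ is $\dim\mathrm{IH}^{d_\lambda+a}(\Gr_{\leq\lambda})$, by G\"ortz and Haines \cite{GH}. These are the dimensions of the principal grading of $V$, which gives the Jordan type.

Fix $y\in C(\CC)$ and put $Q=\VV(V')_y$. Commutation with the Hecke operator at $y$ defines an automorphism $R_\cK$ of $E(\cK)\otimes Q$, for every kernel $\cK$ away from $\pm y$. It is natural in $\cK$, linear over the base and compatible with pullback. By adjunction it is compatible with $j_*$, and hence with $\Psi$. Since $E(\IC_{w_1})$ is a line, $R_{\IC_{w_1}}=1\otimes q$ for some $q\in\Aut(Q)$. By naturality, $R_Z-1\otimes q$ vanishes on $\mathrm{gr}\,E(Z)\otimes Q$.

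In a basis of $Q$, the entries of $R_{\cS_V}-1\otimes q$ are therefore flat endomorphisms of $\VV(V)$ that vanish on $\mathrm{gr}\,\Psi\VV(V)$. Such endomorphisms form a nilpotent ideal in the semisimple algebra $\End\VV(V)$, so they are zero. Thus $R_{V,V'}$ acts only on the second factor. Exchanging $V$ and $V'$, we see that it acts only on the first, so it is a scalar.
\end{proof}

\begin{prop}\label{regular}
Let $\chi$ be regular and $\lambda$ minuscule. Then
\[
\Psi\cE(V_\lambda)\cong\bigoplus_{\mu\in W\lambda}E(\Delta_{t_\mu}),
\]
where $t_\mu$ is translation by $\mu$. For a suitable orientation, $\gamma_1$ acts on the $\mu$-th summand by $\mu(\chi)$. Moreover $\VV_\chi(V_\lambda)\cong\VV_{w\chi}(V_\lambda)$ for all $w\in W$.
\end{prop}
\begin{proof}
Let $Y$ be the closure of $\Gr_\lambda\times C$ in $\Gr_\cG$. By Zhu \cite{Zh}, its fibre at $1$ is reduced, with open strata $\Fl_{t_\mu}$ for $\mu\in W\lambda$. So $Y$ is smooth over $C^+$ along these strata. Every stratum is indexed by an element of $Wt_\lambda W$, and this double coset contains no other translations. Since only translations fix $\chi$, the kernel $\Psi\cS_{V_\lambda}$ vanishes on the other strata.

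Consider the section of $Y$ given by the modification of type $\mu$ at $x$ of the trivial $\bar T$-bundle. It passes through $t_\mu$. Along it, the identification of the two torsors $\cT$ is $(1-x)^\mu$. So near $\Fl_{t_\mu}$ the kernel is a shifted lisse rank one object, tensored with the Kummer sheaf in $1-x$ of monodromy $\mu(\chi)$. This gives $\Psi\cS_{V_\lambda}=\bigoplus\Delta_{t_\mu}$, with the stated monodromy. Now apply Lemma \ref{commute}.

Finally, $\TT_{\Delta_w}$ commutes with the Hecke operators over $C$. The realization of $E(\Delta_w)$ is a line, so the last claim follows.
\end{proof}

When $\hG$ has non-trivial centre, every irreducible representation of $\hG_1$ is a Tate twist of a summand of a product of minuscule ones. So for regular $\chi$, too, every $\VV(V)$ lies in degree zero.

\begin{cor}\label{phantom}
If $P$ is a direct summand of some $\cE(V)$ and has zero realization, then $i^*j_*P=0$.
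\end{cor}
\begin{proof}
Let $\chi=1$. Cass, van den Hove and Scholbach \cite[Theorem 1.1]{CHS2} prove that the orbit stratification of $\Gr_\cG$ is Whitney--Tate. So $i^*j_*\cS_V$ is a Tate motive on each $\Fl_w$. By \eqref{formula} and Lemmas \ref{commute} and \ref{delta}, $i^*j_*\cE(V)$ is of abelian type. Its summand $i^*j_*P$ vanishes by (M4).

Let $\chi$ be regular. By Proposition \ref{regular} and the monoidality of $\Psi$, every $\Psi\cE(V)$ is of abelian type. So $\Psi P=0$ by (M4), and $i^*j_*P=0$ by (M3).
\end{proof}

\section{Finite-dimensionality}\label{finite}

We keep the assumptions of the previous section. The following identity is part of the invariant theory of matrices developed by Razmyslov and Procesi \cite{Pr}.

\begin{lemma}\label{identity}
For $m=2^n$ there is an identity of $n\times n$ matrices
\[
X_1\cdots X_m=\sum_\nu q_\nu(X_i:i\notin I_\nu)\,\tau_\nu(X_i:i\in I_\nu).
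\]
Here each $I_\nu$ is non-empty, $\tau_\nu$ is a multilinear scalar invariant, and $q_\nu$ is a multilinear equivariant matrix-valued function, all defined over $\Q$.
\end{lemma}
\begin{proof}
Take the algebra of equivariant polynomial maps $\mathrm M_n^m\to\mathrm M_n$ without constant term, modulo the ideal generated by scalar invariants of positive degree. By Cayley--Hamilton, every element satisfies $X^n=0$. By Nagata--Higman, every product of $m$ elements vanishes. Take the multilinear part of the resulting expression for $X_1\cdots X_m$.
\end{proof}

\begin{thm}\label{kimura}
Let $V$ have a single weight. A direct summand of $\cE(V)$ with zero realization is zero. Consequently, some exterior power of $\cE(V)$ vanishes.
\end{thm}
\begin{proof}
We may work over $\Qb$. Let $e$ be an idempotent of $M=\cE(V)$ whose image $P$ has zero realization. Put $U=V^\vee\otimes V$, and define
\[
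\phi=\mathrm{coev}\otimes1\colon V\to V\otimes U,\qquad
f=\cE(\mathrm{ev})\circ(1\otimes e)\colon\cE(U)\to\one.
\]
Then $e=(1\otimes f)\circ\cE(\phi)$. Let $\phi_m\colon V\to V\otimes U^{\otimes m}$ be the $m$-th iterate of $\phi$. Since $\cE$ is monoidal,
\begin{equation}\label{power}
e=e^m=(1\otimes f^{\otimes m})\circ\cE(\phi_m).
\end{equation}
Under $U^\vee=\End(V)$, the morphism $\phi_m$ is the product of $m$ matrices. Take $m=2^{\dim V}$. By Lemma \ref{identity}, $\phi_m$ is a sum of morphisms $(1\otimes\varsigma)\circ(q\otimes\tau)$ in $\Rep_L(\hG_1)$, where
\[
q\colon V\to V\otimes U^{\otimes(m-a)},\qquad\tau\colon\one\to U^{\otimes a},\qquad a\geq1,
\]
and $\varsigma$ shuffles the last $a$ copies of $U$ into the first $m-a$. We show that each term contributes zero to \eqref{power}.

The shuffle $\varsigma$ is a product of adjacent transpositions, each of which exchanges a factor from the first group with a factor from the second. Put $M'=\cE(V\otimes U^{\otimes(m-a)})$. By Lemma \ref{R}, there is an endomorphism $R$ of $M'\boxtimes\cE(U^{\otimes a})$ on $C^{[2]}$ such that $\cE(1\otimes\varsigma)$ is $R|_{\mathrm{diag}}$ followed by a permutation of the factors $\cE(U)$ in $\DM(C)$. The morphism $f^{\otimes m}$ is invariant under such permutations. Our term is therefore the restriction to the diagonal of
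\[
g=\bigl((1\otimes f^{\otimes(m-a)})\boxtimes f^{\otimes a}\bigr)\circ R\circ\bigl(\cE(q)\boxtimes\cE(\tau)\bigr)\ \in\ \End(\pr_1^*M).
\]

The scheme $C^{[2]}$ is the complement of finitely many disjoint sections in $C\times\mathbb A^1$. So the cone of $M\to\pr_{1*}\pr_1^*M$ is a sum of copies of $M(-1)[-1]$. The motives $M$ and $M(-1)[-2]$ are pure of the same weight, so $\Hom(M,M(-1)[-1])=0$. Hence $g=\pr_1^*g_0$ for some $g_0\in\End(M)$.

On the other hand, $g$ factors through $M'\boxtimes P'$, where $P'=(\cE(V^\vee)\otimes P)^{\otimes a}$. This is a summand of $\cE(U^{\otimes a})$, and it has zero realization because $a\geq1$. Apply $i^*j_*$ in the second variable. Since $M'$ is dualizable, smooth base change shows that $M'\boxtimes P'$ is sent to $M'\boxtimes i^*j_*P'$. This is zero by Corollary \ref{phantom}. Thus $g_0\boxtimes\mathrm{id}$ vanishes on $M\boxtimes i^*j_*\one$. As $\one$ is a summand of $i^*j_*\one$, we get $g_0=0$. This proves that $e=0$.

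For the last claim, take $n$ greater than the rank of $\VV(V)$. Then $\Lambda^n\cE(V)$ is a summand of $\cE(V^{\otimes n})$ with zero realization.
\end{proof}

\section{The monodromy}

\begin{lemma}\label{symmetric}
Suppose that $R_{V,V'}$ has scalar realization for all irreducible $V$ and $V'$. After changing the monoidal constraint of $\cE$ by signs, $\VV$ becomes a symmetric monoidal functor. The signs are trivial on representations on which the centre of $\hG$ acts trivially.
\end{lemma}
\begin{proof}
Call the scalar $c(V,V')$. By naturality and the hexagon axiom, $c(-,V')$ and $c(V,-)$ are tensor automorphisms of the identity functor. They are trivial on Tate twists. So $c$ is a bicharacter on the character group $\Omega$ of the centre of $\hG$. Also $c(V,V)=\pm1$.

If $c(V,V)=-1$, then $\mathrm{Sym}^n\VV(V)=\VV(\Lambda^nV)=0$ for large $n$. This is impossible for a non-zero local system in degree zero. So $c$ is alternating. It is trivial if $\Omega$ is cyclic. Otherwise $\Omega=(\mathbb Z/2)^2$, and $c(x,y)=b(x,y)b(y,x)$ for a bicharacter $b$. Multiply the constraint by the cocycle $b$.
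\end{proof}

We make this change whenever the lemma applies, and obtain a homomorphism $\pi_1(C(\CC))\to\hG(\CC)$. From now on we are in one of two cases. In each, $\Sigma$ is a group of pinned automorphisms of $\hG$, and we put $H=\hG^\Sigma$ and $T_H=\widehat T^\Sigma$.
\begin{itemize}
\item[(I)] $G$ is as in Theorem \ref{old}, $\chi=1$, $k=L=\Q$, and $\Sigma$ contains all pinned automorphisms.
\item[(II)] $\hG$ has non-trivial centre, and $\chi\in T_H$ is regular. Either $\Sigma$ is trivial, or it has order two and $\hG$ is $\mathrm{SL}_{2n}$ ($n\geq2$) or $\mathrm{Spin}_{2n+2}$ ($n\geq3$).
\end{itemize}
Case (II) contains every group $H$ of Theorem \ref{all}. In case (I), Lemma \ref{symmetric} applies by Proposition \ref{unip}.

\begin{prop}\label{compare}
In case (I), the $\ell$-adic realization of $\cE|_{\Rep(G^\vee_1)}$ is $\rho_\psi$, for every $\psi$.
\end{prop}
\begin{proof}
Choose a cocharacter $\kappa$ conjugate to $\rho^\vee$ with $\kappa(-1)=n_0$. Conjugation by $\kappa(z)$ identifies Yun's parahorics at $0$ and $\infty$, up to conjugacy, with the groups of regular loops satisfying $g(-z)=\theta g(z)$. So his stack $\mathrm{Bun}$ is given by Definition \ref{stack}, with $G$ and $\widetilde K$ in place of $\bar G$ and $K^\sharp$. Odd sheaves on it are determined by their restriction to $B\widetilde A$ \cite[Theorem 3.2]{Y1}. The local system $\rho_\psi$ is the eigenvalue of the sheaf $\mathcal F_\psi$ attached to the irreducible representation $D_\psi$ of $\widetilde A$ with central character $\psi$.

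The kernel $J$ of $K^\sharp\to K'$ consists of the elements $(a^{-1},\bar a)$ with $a\in\widetilde A$. It centralizes $\widetilde K$ and acts on $D$ by right multiplication. We get a map $q\colon\mathrm{Bun}\times BJ\to\cB$ with
\[
q^*\cA_1=\bigoplus_\psi\mathcal F_\psi\boxtimes D_\psi^\vee
\]
after realization, over the field of definition of the $\mathcal F_\psi$. Since $\Gr_G$ is the neutral component of $\Gr$, the Hecke correspondences for $G$ and their iterates are pulled back along $q$. So $q^*\cA_1$ is an eigensheaf whose eigenvalue, as a monoidal functor, is the realization of $\cE$. The Hecke operators do not involve $BJ$. Taking the multiplicity space of $D_\psi^\vee$ shows that $\mathcal F_\psi$ has the same eigenvalue.
\end{proof}

\begin{prop}\label{deform}
In case (II), there is a dense open $O\subset T_H$ with the following property. If $\eta\in O$ has odd order and $\chi=\eta^2$, then Lemma \ref{symmetric} applies. The connected monodromy group is semisimple of rank at least $\dim T_H$, and it contains a regular unipotent element of $\hG$.
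\end{prop}
\begin{proof}
Let $\mathcal V$ be the set of minuscule representations of $\hG$ that remain minuscule on $H$. If $\Sigma\neq1$, these are the standard representation and its dual, or the two half-spin representations. In all cases they are jointly faithful. Fix $V=V_\lambda\in\mathcal V$, and put $\pi=\pi_1(C(\CC))$.

\emph{Step 1: interpolation.} Let $Y^\circ\subset\Gr_\lambda\times C$ be the preimage of $B\Gamma$. The torsor $\omega^*\cT$ is trivial there, and its square has a second trivialization coming from $B\Gamma$. Their ratio is a map $\delta\colon Y^\circ\to\bar T$. With $\mathcal L_\eta$ the Kummer local system, \eqref{formula} reads
\[
D\otimes\VV_{\eta^2}(V)=p_!(\omega^*D\otimes\delta^*\mathcal L_\eta)[d_\lambda].
\]
Over a dense open subset of $C$, the map $Y^\circ\to C$ is a topological fibration. Replacing $\mathcal L_\eta$ by the universal local system gives there a local system of perfect $\CC[T_H]$-complexes. Taking traces, we obtain $\tau\colon\pi\to\CC[T_H]$. Its value at each $\eta$ of odd order, including $\eta=1$, is the character of $\VV_{\eta^2}(V)$.

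Regular points of odd order are Zariski dense in $T_H$. So $\tau$ is a point of the character variety: it is the character of a semisimple representation $\varrho$ over an algebraic closure of $\CC(T_H)$. By Proposition \ref{regular}, $\tau$ is invariant under $W^\Sigma$, and $\varrho(\gamma_1)$ has the distinct eigenvalues $\mu^2|_{T_H}$ for $\mu\in W\lambda$.

\emph{Step 2: irreducibility.} Let $P$ be the identity component of the Zariski closure of $\varrho(\pi)$, and let $\pi'=\varrho^{-1}(P)$. Choose $a\geq1$ with $\gamma_1^a\in\pi'$. Let $\tau_1,\dots,\tau_m$ be the irreducible characters occurring in $\varrho|_{\pi'}$. They partition the eigenvalues of $\gamma_1^a$, so their projectors are polynomials in $\gamma_1^a$ over $\CC(T_H)$. Hence the $\tau_i$ take values in $\CC(T_H)$. These values are sums of eigenvalues, so they are integral over $\CC[T_H]$ and lie in that ring.

The group $W^\Sigma$ fixes $\tau$ and is transitive on the eigenvalues. So it permutes the $\tau_i$ transitively, and they all agree at its fixed point $\eta=1$. Therefore $\VV_1(V)|_{\pi'}$ is a sum of $m$ isomorphic representations. By Proposition \ref{unip}, $\gamma_1^a$ has a unique Jordan block of maximal size on $\VV_1(V)$. Thus $m=1$.

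\emph{Step 3: specialization.} Irreducibility is an open condition. So for $\eta$ of odd order in a dense open set, $\VV_{\eta^2}(V)$ is irreducible for all $V\in\mathcal V$. Then $R_{V,V'}$ has scalar realization for $V,V'\in\mathcal V$, by Schur's lemma. By naturality and the hexagon axiom, this extends to all irreducible $V$ and $V'$. So Lemma \ref{symmetric} applies.

It follows that $\det\varrho=1$. Since $P$ is irreducible, it is semisimple, and after conjugation it is defined over $\CC$. The eigenvalues of $\gamma_1$ show that its rank is at least $\dim T_H$. Zariski density in a connected semisimple group is an open condition on homomorphisms from $\pi'$ \cite[Proposition 8.2]{AB}. So, after shrinking the open set, $\VV_{\eta^2}(V)$ has connected monodromy group $P$.

The image of the $P$-character variety of a free group in the $\mathrm{GL}(V)$-character variety is closed \cite{Vi}. So the semisimple representation $\VV_1(V)|_{\pi'}$ is also conjugate into $P$. Hence the connected monodromy group in $\hG$ contains a unipotent element with a Jordan block of size $d_\lambda+1$ on $V$. The labels of its weighted Dynkin diagram are at most $2$, and $\lambda$ is a strictly positive combination of simple roots. So all the labels equal $2$, and the element is regular.
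\end{proof}

In case (II) we now fix $\eta=\exp(2\pi i\xi)\in O$ of odd order, and put $\chi=\eta^2$. Such points are Zariski dense in every neighbourhood of $1$, so we may take $\xi\in X_*(T_H)\otimes\Q$ as small as we wish. Smallness is used only for Corollary \ref{generic}(3).

The group $\Sigma$ acts on $\cB$ and on its Hecke stack, and it preserves $\cA_\chi$. Hence
\begin{equation}\label{sigma}
\cE(V_\lambda)\cong\cE(V_{\sigma\lambda})\qquad(\sigma\in\Sigma);
\end{equation}
this symmetry is used for Kloosterman sheaves in \cite{HNY}. If $\Sigma\neq1$, take $V_\lambda$ to be the standard representation of $\mathrm{SL}_{2n}$ or a half-spin representation. The realizations of \eqref{sigma} give a monodromy-invariant vector $v\in V_0=\bigoplus_\sigma\Hom(V_\lambda,V_{\sigma\lambda})$. If $\Sigma=1$, put $V_0=0$ and $v=0$.

\begin{prop}\label{mono}
The monodromy group is the stabilizer of $v$ in $\hG$, and it is conjugate to $H$.
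\end{prop}
\begin{proof}
The monodromy group is reductive and contains a regular unipotent element, so it contains a principal $A_1$. This subgroup lies in no proper parabolic, so the stabilizer of $v$ is reductive too. By Dynkin \cite{Dy}, the connected subgroups strictly between a principal $A_1$ and $\hG$ are
\[
B_n\subset A_{2n},\quad C_n\subset A_{2n-1},\quad B_n\subset D_{n+1},\quad F_4\subset E_6,\quad G_2\subset A_6,\quad G_2\subset D_4.
\]
In case (I), Yun shows that the connected monodromy group of $\rho_\psi$ is larger than the principal $A_1$, unless $G$ has type $A_1$ \cite[\S5]{Y1}. In case (II), we have the rank bound of Proposition \ref{deform}. In the other direction, the $V_{\sigma\lambda}$ are isomorphic as representations of the stabilizer of $v$. By the list, both groups have identity component $H$, up to conjugacy.

The normalizer of $H$ is generated by $H$ and the centre of $\hG$. A central element that fixes $v$ is fixed by $\Sigma$, so it lies in $H$.
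\end{proof}

\section{The motives}

\begin{prop}\label{full}
If $V$ and $V'$ have the same weight, every morphism of local systems $\VV(V)\to\VV(V')$ is the realization of a morphism $\cE(V)\to\cE(V')$ over $C_k$.
\end{prop}
\begin{proof}
By duality we may take $V=\one$. Since $H$ has finite index in its normalizer, the orbit $\hG v=\hG/H$ is closed in $V_0$ \cite{Lu}. So $\CC[V_0]\to\CC[\hG/H]$ is surjective. By Frobenius reciprocity, $V'^H$ is spanned by the vectors $f(v^{\otimes n})$ with $f\in\Hom_{\hG}(V_0^{\otimes n},V')$. Each $f$ is realized by $\cE(f)$, and $v$ is realized by \eqref{sigma}.
\end{proof}

We use the following theorem of Andr\'e, Kahn and O'Sullivan \cite{AK,OS}. Let $\cC$ be a rigid pseudo-abelian $L$-linear symmetric monoidal category with $\End(\one)=L$, in which every object is killed by an exterior power. Then numerically trivial endomorphisms are nilpotent, and the projection from $\cC$ to its numerical quotient has a symmetric monoidal section.

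\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{all}]
A fibre of $\VV$ is a fibre functor on $\Rep_L(\hG_1)$, and so defines a $\hG_1$-torsor over $L$. In case (I), $\gamma_1$ is a rational regular unipotent automorphism of this torsor. The torsor therefore reduces to a split Borel subgroup, and so it is trivial. In case (II), enlarge $L$ so that the torsor is trivial and the monodromy group is split. In both cases we identify the monodromy group with $H$. It shares a principal $A_1$ with $\hG$, so $H_1\subset\hG_1$.

Let $\cC$ be the category of weight-graded direct summands of the $\cE(V)$, with weight-preserving morphisms and the symmetry of $\DM(C_k)$. By Theorem \ref{kimura}, it satisfies the hypotheses above. Realization gives a symmetric monoidal functor $\cC\to\Rep_L(H_1)$, which is full by Proposition \ref{full}. The target is semisimple, so the kernel consists of the numerically trivial morphisms. Every representation of $H_1$ is a summand of a representation of $\hG_1$, and idempotents lift by nilpotence. So $\Rep_L(H_1)$ is the numerical quotient of $\cC$.

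Let $\M\colon\Rep_L(H_1)\to\cC$ be a symmetric monoidal section. By Lemma \ref{pure}, it is a family as in Definition \ref{family}, with monodromy group $H$. This proves Theorem \ref{all}.

In case (I), compose $\M$ with restriction from $\hG_1$. Modulo the kernel of realization, the result is isomorphic to $\cE$ as a monoidal functor. Its $\ell$-adic fibre functor is the Betti one tensored with $\Q_\ell$, so it defines a $\hG_1(\Q_\ell)$-local system. Propositions \ref{compare} and \ref{mono} give the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The Hodge realization preserves weights \cite{Tu}. So for $V$ of a single weight, $\VV(V)$ underlies a polarizable variation of rational Hodge structure whose fibres realize the $\M_t(V)$. A polarization and its inverse are flat, so they are algebraic by Proposition \ref{full}.

It follows that the adjoint $f^\dagger$ of any morphism $f\colon\M_t(V)\to\M_t(V')$ is algebraic over $F$. If $f$ has non-zero realization, then $\mathrm{tr}(f^\dagger f)\neq0$ by positivity. Thus homological and numerical equivalence agree. The endomorphism algebras have positive involutions, so they are semisimple. The category is therefore semisimple abelian. With the Koszul sign rule, Betti cohomology is a fibre functor on it.
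\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
(1) We may take $V$ of weight zero. For $t$ outside a countable set, every Hodge class in every $\VV(V)_t$ has finite monodromy orbit \cite[Proposition 7.5]{De}. For $t\in C(F)$ outside a thin set, the $\ell$-adic Galois image equals the image of $\pi_1(C_F)$ \cite[\S10.6]{Se}, so the same is true of Tate classes. Since $H$ is connected, these classes are $H$-invariant. They are algebraic by Proposition \ref{full}.

(2) The same argument shows that $\M_t$ is fully faithful from $\Rep_L(H_1)$ to homological motives. The derived group of $H_1$ is simply connected. So in a central extension of $H_1$ by a torus, that torus injects into the abelianization. Over $\Qb$ this injection has a retraction, and the extension splits.

(3) We first find $\lambda\neq0$ such that $\VV(V_\lambda)\otimes_L\CC$ has both Hodge types $(d_\lambda,0)$ and $(0,d_\lambda)$. In case (I) any $\lambda\neq0$ works, by the monodromy theorem, since $\gamma_1$ has a Jordan block of size $d_\lambda+1$.

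In case (II), take $\lambda$ minuscule and compute Hodge numbers on the nearby cycles. For a simple affine reflection $s$, let $Y_s\subset\overline{\Fl}_s=\PP^1$ be the preimage of $B\Gamma$. It contains the base point $o$. We have $H^*_c(Y_s,\omega^*D)=0$ by Lemma \ref{delta}, so $\omega^*D$ has no local invariants at the punctures of $Y_s$. As in Step 1 of Proposition \ref{deform},
\[
D\otimes E(\Delta_s)=H^1_c(Y_s-\{o\},\,\omega^*D\otimes\delta^*\mathcal L_{w\eta})
\]
for the kernel with source $w\chi$. The torsor $\cT$ has degree $\pm\alpha_s^\vee$ on this line. So $\delta^*\mathcal L_{w\eta}$ has exponent $\pm2\langle\alpha_s^\vee,w\xi\rangle$ at $o$, and all its exponents are small.

By Riemann--Roch for the Deligne extension, $h^{0,1}$ is the sum of all local exponents, taken in $[0,1)$, minus the rank. This expression is zero at $\xi=0$. For small $\xi$ it is therefore $0$ or $2^r$, according to the sign of the exponent at $o$. That sign thus decides whether $E(\Delta_s)$ has type $(1,0)$ or $(0,1)$. Along a reduced word for $t_\mu$, these exponents are, up to a common sign, the numbers $2\langle\alpha^\vee,\xi\rangle$ with $\langle\alpha,\mu\rangle=1$. Take $\mu\in W\lambda$ dominant, and then antidominant, for the chamber of $\xi$. By Proposition \ref{regular} we obtain the two required types.

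Now suppose that $\M_t(V)$ is of abelian type. Its Mumford--Tate group contains the connected monodromy group. In the number field case this uses Deligne's theorem that Hodge cycles on abelian varieties are absolute Hodge. So $\mathrm{Lie}\,H$ has only the Hodge types $(-1,1)$, $(0,0)$ and $(1,-1)$. The Hodge cocharacter of $H^{\mathrm{ad}}$ is then zero or conjugate to a fundamental coweight. In rank at least two, the difference between its largest and smallest weights on $V_\lambda$ is strictly less than the corresponding difference for $\rho^\vee$, which is $d_\lambda$. This contradicts the Hodge types found above.
\end{proof}

\end{document}
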